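\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\les}{\lesssim}
\newcommand{\g}{\mathbf{g}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[An elementary proof of the breakdown criterion]{An elementary proof of the Klainerman--Rodnianski breakdown criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klainerman and Rodnianski proved that a vacuum space-time with a compact constant mean curvature foliation can be continued while the second fundamental form and the gradient of the logarithm of the lapse stay bounded. We prove their theorem, for data of any size, by energy estimates. The key step is a space-time $L^4$ bound for the curvature, obtained from the Ricci identity for the unit normal by one integration by parts. No parametrix, null hypersurface, injectivity radius or harmonic coordinate system enters the estimates.
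\end{abstract}

\maketitle

\section{Introduction}

We consider the question of when a smooth $3+1$ dimensional solution of the Einstein vacuum equations
\begin{equation}\label{eq:vacuum}
\R_{\alpha\beta}(\g)=0
\end{equation}
can be continued. Let $\MM_*=\bigcup_{t_0\le t<t_*}\Sigma_t$, with $t_*<0$, be a globally hyperbolic development of $\Sigma_0=\Sigma_{t_0}$, foliated by the level sets of a time function $t$. Write $\D$ for the connection of $\g$ and $\T$ for the future unit normal of the leaves. Write $g$ for the induced metric and $\nabla$ for its connection. The second fundamental form and the lapse are
\[
k(X,Y)=-\g(\D_X\T,Y),\qquad n=\big(-\g(\D t,\D t)\big)^{-1/2}.
\]
The leaves are assumed to be compact without boundary and of constant mean curvature (CMC), labelled so that $\tr k=t$.

Our estimates depend on the constants in the following two conditions.

\medskip
\noindent\textbf{A1.} There is a constant $S_0$ such that all Lipschitz functions $f$ on $\Sigma_0$ satisfy
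\begin{equation}\label{eq:A1}
\|f\|_{L^6}\le S_0\big(\|\nabla f\|_{L^2}+\|f\|_{L^2}\big),\qquad
\|f\|_{L^\infty}\le S_0\big(\|\nabla f\|_{L^6}+\|f\|_{L^6}\big).
\end{equation}

\noindent\textbf{A2.} There is a constant $\Delta_0$ such that
\begin{equation}\label{eq:A2}
\sup_{t_0\le t<t_*}\big(\|k(t)\|_{L^\infty}+\|\nabla\log n(t)\|_{L^\infty}\big)\le\Delta_0 .
\end{equation}

Condition \textbf{A1} holds on every compact Riemannian $3$-manifold and only serves to name a constant. It replaces the finite atlas of uniformly elliptic charts fixed in \cite{KR}, which controls $S_0$. The result to be proved is the main theorem of that paper.

\begin{theorem}[Main theorem; Klainerman--Rodnianski]\label{thm:main}
The space-time $\MM_*$ and its CMC foliation extend smoothly beyond $t_*<0$ if and only if \textup{\textbf{A2}} holds. Thus a first time of breakdown $T_*<0$ is characterized by
\begin{equation}\label{eq:criterion}
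\limsup_{t\to T_*^-}\big(\|k(t)\|_{L^\infty}+\|\nabla\log n(t)\|_{L^\infty}\big)=\infty .
\end{equation}
\end{theorem}

No smallness is assumed, and the Yamabe type of $\Sigma_0$ plays no role. Three groups of earlier results bear on the theorem and on our proof.

\medskip
\textbf{1.}\quad Anderson \cite{And} showed that the foliation continues as long as $\|\R(t)\|_{L^\infty}$ is bounded. In \cite{KR} such a bound is derived from \textbf{A2}, on the model of the work of Eardley and Moncrief \cite{EM} on the Yang--Mills equations. The curvature at a point is represented as an integral over the past null cone, by the parametrix of \cite{KRpar}. This requires control of the geometry and the injectivity radius of null cones by the curvature flux alone, which is the subject of a long series of papers, among them \cite{KRcausal,KRinj}.

\textbf{2.}\quad The same framework was used by Shao \cite{Shao} to include matter fields, and by Parlongue \cite{Par} and Wang \cite{Wang} to obtain criteria that are respectively $L^2$ and $L^1$ in time. Vazquez and Mondal \cite{VM} gave another proof of Theorem \ref{thm:main}. It uses the Friedlander--Moncrief representation formula, and again needs lower bounds for injectivity radii. The bounded $L^2$ curvature theorem \cite{KRS} is a deeper continuation result, for maximal foliations, with a much longer proof.

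\textbf{3.}\quad Our argument is modelled instead on the Gagliardo--Nirenberg inequality \cite{Nir}
\begin{equation}\label{eq:GN}
\|\partial u\|_{L^4}^2\les\|u\|_{L^\infty}\|\partial^2u\|_{L^2},
\end{equation}
of the kind that underlies Moser's product estimates and the classical continuation criteria for quasilinear hyperbolic systems. A version of \eqref{eq:GN} on a single leaf is recorded in \cite[\S2]{KR}. There is also a parallel in the Ricci flow, where Kotschwar, Munteanu and Wang \cite{KMW} reproved \v{S}e\v{s}um's extension criterion by integral estimates for the curvature.

\medskip
The proof has three steps. Let $\EE_m(t)=\sum_{j\le m}\|\D^j\R(t)\|_{L^2}^2$, and let $\MM_t$ be the slab between $\Sigma_0$ and $\Sigma_t$.

\medskip
\textbf{1.}\quad Condition \textbf{A2} says that $\D\T$ is bounded. The usual energy estimate then bounds $\EE_0$, and it bounds $\EE_1$ up to the error term $\int_{\MM_t}|\R|^4$. The Sobolev inequality gives only $\|\R\|_{L^4}^4\les\EE_1^{3/2}$. A bound of this type suffices for small data, as in \cite{AM}, but it is superlinear and allows blow-up in finite time.

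\textbf{2.}\quad In a $3+1$ dimensional vacuum space-time the whole curvature tensor is determined by
\[
\R_{\alpha\beta\gamma\delta}\T^\delta=\D_\alpha\D_\beta\T_\gamma-\D_\beta\D_\alpha\T_\gamma .
\]
So $\R$ is a first derivative of the bounded tensor $\D\T$. We run the proof of \eqref{eq:GN} with $u=\D\T$. We do so on the slab and not on a leaf, because some of the derivatives above are in the time direction. The result is
\[
\int_{\MM_t}|\R|^4\les\int_{t_0}^t\EE_1+\EE_1(t)^{3/4}+\EE_1(t_0)^{3/4}.
\]
The bulk term is linear and the boundary terms are sublinear, so Gronwall's inequality bounds $\EE_1$. This step replaces all of the analysis on null cones.

\textbf{3.}\quad Each higher $\EE_m$ now obeys a linear inequality. Elliptic estimates bound all derivatives of $k$ and $n$, the pair $(g,k)$ has a smooth limit at $t_*$, and the classical local existence theorem applies.

\medskip
The second step is the new one. The other two are standard and follow the general plan of \cite{KR}; we give them in full. The only result on the Cauchy problem that we quote is local existence for smooth data. Like \cite{KR}, we treat compact leaves and the pointwise condition \textbf{A2}. We make no claim about the time-integrated criteria of \cite{Par,Wang}.

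\section{Geometry of the CMC foliation}

From now on we assume \textbf{A2}. We write $A\les B$ if $A\le CB$ with $C$ depending only on $\Delta_0$, $S_0$, $t_0$, $t_*$, $\|\R(t_0)\|_{L^2}$ and the ranks of the tensors involved. The symbol $U*V$ denotes a linear combination, with constant coefficients, of metric contractions of $U\otimes V$. The norm $|U|$ of a space-time tensor is taken in the Riemannian metric
\[
h_{\alpha\beta}=\g_{\alpha\beta}+2\T_\alpha\T_\beta ,
\]
and $\|U(t)\|_{L^p}$ is the norm of $|U|$ in $L^p(\Sigma_t,dv_g)$. Greek indices are raised with $\g$. Lower case Latin indices are tangent to the leaves, and the index $0$ stands for $\T$.

\subsection{Structure equations}
The flow of $n\T$ identifies $\MM_*$ with $[t_0,t_*)\times\Sigma$, where $\Sigma=\Sigma_0$, and gives $\g=-n^2dt^2+g(t)$. We recall the standard equations of such a splitting. For $X,Y$ tangent to the leaves,
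\begin{equation}\label{eq:frame}
\D_X\T=-k(X,\cdot)^\sharp,\qquad \D_XY=\nabla_XY-k(X,Y)\T,\qquad \D_\T\T=\nabla\log n .
\end{equation}
If $\Rm$ and $\Ric$ denote the curvature and Ricci tensors of $g$, the evolution equations are
\begin{equation}\label{eq:evol}
\partial_tg_{ij}=-2nk_{ij},\qquad
\partial_tk_{ij}=-\nabla_i\nabla_jn+n\big(\Ric_{ij}+\tr k\,k_{ij}-2k_{ia}k^a{}_j\big).
\end{equation}
Since $\tr k$ is constant on each leaf, the Gauss and Codazzi equations give
\begin{gather}
\Rm_{ijab}=\R_{ijab}-k_{ia}k_{jb}+k_{ib}k_{ja},\label{eq:Gauss}\\
\nabla_ik_{ja}-\nabla_jk_{ia}=-\R_{ija0},\qquad \nabla^ik_{ij}=0.\label{eq:Codazzi}
\end{gather}
In vacuum, a normal variation of a spacelike hypersurface with speed $v$ changes $\tr k$ at the rate $-\Delta v+|k|^2v$. As $\tr k=t$, the lapse satisfies
\begin{equation}\label{eq:lapse}
-\Delta n+|k|^2n=1 .
\end{equation}
Integrals over $\MM_t=[t_0,t]\times\Sigma$ are taken with the space-time volume $n\,dt\,dv_g$. For a vector field $P$ with normal component $P^0=-\g(P,\T)$, the divergence theorem reads
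\begin{equation}\label{eq:Stokes}
\int_{\MM_t}\D_\alpha P^\alpha=\int_{\Sigma_t}P^0-\int_{\Sigma_0}P^0 .
\end{equation}

\begin{lemma}\label{le:basic}
On $\MM_*$ we have
\[
|\D\T|+|\D h|\les1,\qquad \Delta_0^{-2}\le n\le 3t_*^{-2},\qquad g(t_0)\les g(t)\les g(t_0).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:frame}, $|\D\T|^2=|k|^2+|\nabla\log n|^2$, and $|\D h|\le4|\D\T|$. For the lapse, evaluate \eqref{eq:lapse} at a maximum and at a minimum of $n$ on $\Sigma_t$, and use $t_*^2/3\le(\tr k)^2/3\le|k|^2\le\Delta_0^2$. Finally, \eqref{eq:evol} gives $|\partial_t\log g(X,X)|\le2n|k|\les1$ for each fixed nonzero $X\in T\Sigma$.
\end{proof}

\subsection{Sobolev inequalities for tensors}

\begin{lemma}\label{le:Sobolev}
On each leaf $\Sigma_t$, every smooth space-time tensor $U$ satisfies
\begin{align}
\|U\|_{L^p}&\les\|U\|_{L^2}+\|\D U\|_{L^2},\qquad 2\le p\le6,\label{eq:Sob1}\\
\|U\|_{L^\infty}&\les\|U\|_{L^2}+\|\D U\|_{L^2}+\|\D^2U\|_{L^2}.\label{eq:Sob2}
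\end{align}
The same inequalities hold for tensors on $\Sigma_t$, with $\nabla$ in place of $\D$.
\end{lemma}

\begin{proof}
The inequalities \eqref{eq:A1} involve no derivatives of the metric. By Lemma \ref{le:basic} they therefore hold on every $\Sigma_t$ with a uniform constant. Apply them to the Lipschitz function $f=|U|$. Since $|\D h|\les1$, we have $|\nabla f|\les|\D U|+|U|$ almost everywhere. The first inequality gives \eqref{eq:Sob1} for $p=6$, and H\"older's inequality gives the other $p$. The second gives $\|U\|_{L^\infty}\les\|U\|_{L^6}+\|\D U\|_{L^6}$, and \eqref{eq:Sob2} follows from \eqref{eq:Sob1}. For tensors on $\Sigma_t$ use $|\nabla f|\le|\nabla U|$.
\end{proof}

\section{Energy estimates for the curvature}

\subsection{Tensor-valued two-forms}
We treat $\R$ and all its derivatives as Maxwell fields with extra indices. Let $F_{\alpha\beta I}$ be a smooth tensor, antisymmetric in $\alpha,\beta$, where $I$ stands for any number of further indices. Put
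\begin{align*}
(\Div F)_{\beta I}&=\D^\alpha F_{\alpha\beta I},\\
(\Curl F)_{\alpha\beta\gamma I}&=\D_\alpha F_{\beta\gamma I}+\D_\beta F_{\gamma\alpha I}+\D_\gamma F_{\alpha\beta I}.
\end{align*}

\begin{lemma}\label{le:energy}
For $t_0\le t<t_*$,
\[
\|F(t)\|_{L^2}^2\les\|F(t_0)\|_{L^2}^2+\int_{\MM_t}\big(|F|^2+|\Div F|^2+|\Curl F|^2\big).
\]
\end{lemma}

\begin{proof}
Take the Maxwell energy-momentum tensor and contract the extra indices with $h$, as is done in \cite{KR} for the wave equation:
\[
Q_{\alpha\beta}=h^{IJ}\Big(F_{\alpha\mu I}F_\beta{}^\mu{}_J-\tfrac14\g_{\alpha\beta}F_{\mu\nu I}F^{\mu\nu}{}_J\Big).
\]
Here $h^{IJ}$ is a product of copies of $h^{-1}$, one for each index in $I$. In an orthonormal frame with $e_0=\T$ one finds $Q(\T,\T)=\frac14|F|^2$. The product rule and the antisymmetry of $F$ give
\[
\D^\alpha Q_{\alpha\beta}=h^{IJ}\Big((\Div F)_{\mu I}F_\beta{}^\mu{}_J-\tfrac12F^{\mu\nu}{}_I(\Curl F)_{\beta\mu\nu J}\Big)+O\big(|\D h||F|^2\big).
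\]
Hence $P_\alpha=-Q_{\alpha\beta}\T^\beta$ has $P^0=\frac14|F|^2$ and, by Lemma \ref{le:basic},
\[
|\D_\alpha P^\alpha|\les|F|\big(|F|+|\Div F|+|\Curl F|\big).
\]
Now apply \eqref{eq:Stokes}.
\end{proof}

\subsection{The Bianchi equations and their derivatives}

\begin{proposition}\label{prop:energy}
For $m\ge0$ and $t_0\le t<t_*$,
\begin{equation}\label{eq:energy}
\|\D^m\R(t)\|_{L^2}^2\les\EE_m(t_0)+\int_{t_0}^t\EE_m(s)\,ds+\sum_{i+j=m-1}\int_{\MM_t}|\D^i\R|^2|\D^j\R|^2 .
\end{equation}
In particular $\EE_0(t)\les1$.
\end{proposition}

\begin{proof}
Regard $\D^m\R$ as a two-form in the first pair of indices of $\R$. The Bianchi identity and \eqref{eq:vacuum} give $\Curl\R=0$ and $\Div\R=0$. By the Ricci identity, $\Div(\D F)-\D(\Div F)$ and $\Curl(\D F)-\D(\Curl F)$ have the form $\R*F$ for any $F$. By induction on $m$, both $\Div\D^m\R$ and $\Curl\D^m\R$ have the form $\sum_{i+j=m-1}\D^i\R*\D^j\R$. So \eqref{eq:energy} follows from Lemma \ref{le:energy} and $n\les1$. For $m=0$ the sum is empty, and Gronwall's inequality bounds $\EE_0$.
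\end{proof}

\section{The space-time $L^4$ estimate}

\subsection{The curvature as a derivative of $\D\T$}
Define
\begin{equation}\label{eq:W}
W_{\alpha\beta\gamma}=\R_{\alpha\beta\gamma\delta}\T^\delta=\D_\alpha\D_\beta\T_\gamma-\D_\beta\D_\alpha\T_\gamma .
\end{equation}

\begin{lemma}\label{le:W}
We have $|\R|\les|W|\le|\R|$ and $|\D W|\les|\D\R|+|\R|$.
\end{lemma}

\begin{proof}
The upper bounds for $W$ and $\D W$ follow from the first expression in \eqref{eq:W} and $|\D\T|\les1$. For the lower bound, use an orthonormal frame with $e_0=\T$. By the symmetries of $\R$, every component with an index $0$ is, up to sign, a component of $W$. The remaining components $\R_{abcd}$ form an algebraic curvature tensor in three dimensions. Such a tensor is a universal linear function of its trace $\sum_a\R_{abad}$. By \eqref{eq:vacuum} this trace equals $\R_{0b0d}$, which we have already bounded by $|W|$.
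\end{proof}

\subsection{Integration by parts}

\begin{proposition}\label{prop:L4}
For $t_0\le t<t_*$,
\begin{equation}\label{eq:L4}
\int_{\MM_t}|\R|^4\les\|\R(t)\|_{L^3}^3+\|\R(t_0)\|_{L^3}^3+\int_{t_0}^t\EE_1(s)\,ds .
\end{equation}
\end{proposition}

\begin{proof}
Set
\[
V^{\alpha\beta\gamma}=|W|^2\,h^{\alpha\lambda}h^{\beta\mu}h^{\gamma\nu}W_{\lambda\mu\nu},\qquad
P^\alpha=V^{\alpha\beta\gamma}\,\D_\beta\T_\gamma .
\]
Since $V$ is antisymmetric in $\alpha,\beta$, the second expression in \eqref{eq:W} gives
\begin{equation}\label{eq:key}
\tfrac12|W|^4=V^{\alpha\beta\gamma}\,\D_\alpha\D_\beta\T_\gamma
=\D_\alpha P^\alpha-\big(\D_\alpha V^{\alpha\beta\gamma}\big)\D_\beta\T_\gamma .
\end{equation}
By Lemmas \ref{le:basic} and \ref{le:W},
\[
|\D\T|\les1,\qquad |P|\les|\R|^3,\qquad |\D V|\les|\R|^2\big(|\D\R|+|\R|\big).
\]
Integrate \eqref{eq:key} over $\MM_t$, using \eqref{eq:Stokes} and $|\R|\les|W|$. This gives
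\[
\int_{\MM_t}|\R|^4\les\|\R(t)\|_{L^3}^3+\|\R(t_0)\|_{L^3}^3+\int_{\MM_t}|\R|^2\big(|\D\R|+|\R|\big).
\]
For any $\epsilon>0$ the last integrand is at most $\epsilon|\R|^4+\epsilon^{-1}(|\D\R|^2+|\R|^2)$. The left side is finite, since $\g$ is smooth on the compact slab $\MM_t$. We absorb the term $\epsilon|\R|^4$ by taking $\epsilon$ small, and use $n\les1$ to obtain \eqref{eq:L4}.
\end{proof}

\subsection{Uniform bounds for the curvature}

\begin{theorem}\label{thm:curvature}
For every $m\ge0$,
\[
\sup_{t_0\le t<t_*}\EE_m(t)\le C_m ,
\]
where $C_m$ depends only on $m$, $\Delta_0$, $S_0$, $t_0$, $t_*$ and $\EE_m(t_0)$. Consequently every $|\D^m\R|$ is bounded on $\MM_*$.
\end{theorem}

\begin{proof}
The case $m=0$ is part of Proposition \ref{prop:energy}. Together with H\"older's inequality and \eqref{eq:Sob1}, it gives
\[
\|\R\|_{L^3}^3\le\|\R\|_{L^2}^{3/2}\|\R\|_{L^6}^{3/2}\les\EE_1^{3/4}
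\]
on each leaf. Inserting \eqref{eq:L4} into \eqref{eq:energy} with $m=1$, we find
\[
\EE_1(t)\les1+\EE_1(t_0)+\EE_1(t)^{3/4}+\int_{t_0}^t\EE_1(s)\,ds .
\]
Young's inequality absorbs the term $\EE_1(t)^{3/4}$. Gronwall's inequality then yields $\EE_1(t)\les1+\EE_1(t_0)$.

Now let $m\ge2$ and assume $\EE_{m-1}\le C_{m-1}$. If $i+j=m-1$ and $i\le j$, then $i+1\le m-1$ and $j+1\le m$. By \eqref{eq:Sob1},
\[
\int_{\Sigma_s}|\D^i\R|^2|\D^j\R|^2\le\|\D^i\R(s)\|_{L^4}^2\|\D^j\R(s)\|_{L^4}^2\les C_{m-1}\,\EE_m(s).
\]
Thus \eqref{eq:energy} gives
\[
\EE_m(t)\les C_{m-1}+\EE_m(t_0)+(1+C_{m-1})\int_{t_0}^t\EE_m(s)\,ds ,
\]
and Gronwall's inequality bounds $\EE_m$. The pointwise bounds follow from \eqref{eq:Sob2}.
\end{proof}

The case $m=2$ is the main a priori estimate of \cite{KR}. Up to this point the CMC condition has been used only to bound $n$ from above.

\section{Proof of the main theorem}

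Let $\mathcal A$ be the class of smooth $t$-dependent tensor fields $F$ on $\Sigma$ such that $|\nabla^mF|$ is bounded on $\MM_*$ for every $m\ge0$. This class is closed under $\nabla$, products and contractions. Theorem \ref{thm:curvature} and the elliptic equations on the leaves imply
\begin{equation}\label{eq:allbounds}
k,\ n,\ \Rm\in\mathcal A .
\end{equation}
The short induction that proves this is Proposition \ref{prop:elliptic} of the Appendix.

\subsection{The limiting data}
The next argument is familiar from the Ricci flow \cite[\S14]{Ham}.

\begin{lemma}\label{le:limit}
As $t\to t_*$, the pair $(g(t),k(t))$ converges in $C^\infty(\Sigma)$ to a solution $(g_*,k_*)$ of the vacuum constraint equations, with $g_*$ Riemannian and $\tr k_*=t_*$.
\end{lemma}

\begin{proof}
Let $\mathring\nabla$ be the connection of $g(t_0)$. Let $\mathcal B_m$ be the class of fields that are bounded in $C^m(\Sigma,g(t_0))$, uniformly in $t$. We claim that $\mathcal A\subset\mathcal B_m$ for all $m$. For $m=0$ this follows from Lemma \ref{le:basic}. Assume it for some $m$. The tensor $\Gamma=\nabla-\mathring\nabla$ vanishes at $t_0$, and by \eqref{eq:evol} and \eqref{eq:allbounds},
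\[
\partial_t\Gamma^a_{ij}=\nabla^a(nk_{ij})-\nabla_i(nk_j{}^a)-\nabla_j(nk_i{}^a)\in\mathcal A\subset\mathcal B_m .
\]
Integration in $t$ gives $\Gamma\in\mathcal B_m$. If $F\in\mathcal A$, then $F$ and $\nabla F$ lie in $\mathcal B_m$, and $\mathring\nabla F-\nabla F$ is a sum of traces of $\Gamma\otimes F$. Hence $\mathring\nabla F\in\mathcal B_m$, so $F\in\mathcal B_{m+1}$. This proves the claim.

By \eqref{eq:evol} and \eqref{eq:allbounds}, $\partial_tg$ and $\partial_tk$ lie in $\mathcal A$, and hence in every $\mathcal B_m$. So $g$ and $k$ converge in every $C^m$. The limit $g_*$ is positive definite by Lemma \ref{le:basic}. The constraints and the relation $\tr k=t$ pass to the limit.
\end{proof}

\subsection{Local existence}
We use the theorem of Choquet-Bruhat \cite{CB} (see also \cite{Ring}) in the following form: \emph{every smooth solution of the vacuum constraint equations is the pair of fundamental forms of a spacelike hypersurface in some smooth vacuum space-time.} We need no lower bound on the time of existence. The passage to a CMC foliation is also classical \cite{MT}, and we recall the argument. Fix $0<\theta<1$.

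\begin{proposition}\label{prop:local}
For some $\epsilon>0$ there is a smooth vacuum metric $-n^2dt^2+g(t)$ on $[t_*,t_*+\epsilon)\times\Sigma$ with $\tr k=t$ and $(g,k)(t_*)=(g_*,k_*)$.
\end{proposition}

\begin{proof}
Embed $(\Sigma,g_*,k_*)$ in a vacuum space-time, and take Gaussian coordinates $(s,x)$ around it. Let $H(u)$ be the mean curvature of the graph $s=u(x)$. Then $H$ is a smooth map from a neighborhood of $0$ in $C^{2,\theta}(\Sigma)$ to $C^{0,\theta}(\Sigma)$, with $H(0)=t_*$ and $H'(0)=-\Delta+|k_*|^2$. This operator is invertible because $|k_*|^2\ge t_*^2/3>0$.

The inverse function theorem gives a smooth curve $t\mapsto u_t$, defined near $t_*$, with $H(u_t)=t$ and $u_{t_*}=0$. Elliptic regularity for this equation and its $t$-derivatives shows that $u$ is smooth in $(t,x)$. At $t=t_*$ we have $(-\Delta+|k_*|^2)\partial_tu=1$, so $\partial_tu>0$ by the maximum principle. The graphs therefore foliate a neighborhood of $\Sigma$. Following their normals puts the metric in the stated form.
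\end{proof}

\subsection{Continuation}
Assume \textbf{A2}. Join the solution on $[t_0,t_*)$ to that of Proposition \ref{prop:local}, with $t_*+\epsilon<0$. By Lemma \ref{le:limit}, the resulting curve $t\mapsto(g,k)$ is continuous in every $C^{m,\theta}(\Sigma)$. We check that it is smooth across $t_*$.

On both sides the lapse is $n=(-\Delta_g+|k|^2)^{-1}1$, by \eqref{eq:lapse}. By Schauder theory, $n\in C^{m+2,\theta}$ depends smoothly on $(g,k)\in C^{m+2,\theta}$ on the open set where $g$ is positive definite and $k$ vanishes nowhere. So \eqref{eq:evol} takes the form
\[
\partial_t(g,k)=\Phi(g,k),
\]
where $\Phi$ is a smooth map from this open set to $C^{m,\theta}$, for every $m$. The equation holds for $t\ne t_*$, and hence at $t_*$, because its right side is continuous. It shows that if the curve is $C^j$ in $t$ with values in every $C^{m,\theta}$, then it is $C^{j+1}$ with values in every $C^{m,\theta}$. Therefore $g$, $k$ and $n$ are smooth on $[t_0,t_*+\epsilon)\times\Sigma$.

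We have obtained a smooth vacuum metric with $\tr k=t$ that extends $\g$. Its causal curves satisfy $|dx/dt|_g\le n$ and $\Sigma$ is compact, so all the leaves are Cauchy hypersurfaces. This is the required extension.

Conversely, if the foliated space-time extends smoothly beyond $t_*$, then $|k|$ and $|\nabla\log n|$ are continuous on the compact set $[t_0,t_*]\times\Sigma$, so \textbf{A2} holds. Finally, these quantities are always bounded on each slab $\MM_t$ with $t<t_*$. Hence the failure of \textbf{A2} for $t_*=T_*$ is equivalent to \eqref{eq:criterion}. This proves Theorem \ref{thm:main}. \qed

\section{Appendix: elliptic estimates on the leaves}

It remains to deduce \eqref{eq:allbounds} from Theorem \ref{thm:curvature}. Let $\HH_m$ be the class of smooth $t$-dependent tensor fields $F$ on $\Sigma$ with
\[
\sup_{t_0\le t<t_*}\Big(\|F(t)\|_{L^\infty}+\sum_{j\le m}\|\nabla^jF(t)\|_{L^2}\Big)<\infty .
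\]
The leaves have uniformly bounded volume, so $\HH_0$ consists of the bounded fields and every $\HH_m$ contains the constants.

\subsection{Div-curl systems}
For a tensor $F_{iI}$ with a distinguished index $i$, put
\[
(\dv F)_I=\nabla^iF_{iI},\qquad(\curl F)_{ijI}=\nabla_iF_{jI}-\nabla_jF_{iI}.
\]

\begin{lemma}\label{le:Hodge}
Let $m\ge0$.
\begin{enumerate}
\item[(i)] The class $\HH_m$ is closed under products and contractions.
\item[(ii)] If $F$, $\dv F$, $\curl F$ and $\Rm$ lie in $\HH_m$, then $F\in\HH_{m+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $F,G\in\HH_m$ and $i+j\le m$. We must bound $\nabla^iF\otimes\nabla^jG$ in $L^2$. If $i=0$ or $j=0$, estimate the undifferentiated factor in $L^\infty$ and the other in $L^2$. Otherwise $i,j\le m-1$, and both factors are bounded in $L^4$ by Lemma \ref{le:Sobolev}.

(ii) For any $G_{iI}$ we have $|\nabla G|^2=\frac12|\curl G|^2+\nabla_iG_{jI}\nabla^jG^{iI}$. Integrate the last term by parts twice, commuting the two derivatives in between. This gives
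\begin{equation}\label{eq:Bochner}
\int_{\Sigma_t}|\nabla G|^2=\int_{\Sigma_t}\Big(\tfrac12|\curl G|^2+|\dv G|^2+\Rm*G*G\Big).
\end{equation}
Take $G=\nabla^mF$, keeping the distinguished index of $F$. By the Ricci identity, $\dv G$ and $\curl G$ differ from $\nabla^m\dv F$ and $\nabla^m\curl F$ by terms $\nabla^i\Rm*\nabla^jF$ with $i+j=m-1$. These are bounded in $L^2$, as in (i). Since $\Rm$ is bounded, the right side of \eqref{eq:Bochner} is bounded uniformly in $t$.
\end{proof}

\subsection{Derivatives of $k$ and $n$}

\begin{proposition}\label{prop:elliptic}
The fields $k$, $n$ and $\Rm$ lie in $\HH_m$ for every $m$. Hence, by Lemma \ref{le:Sobolev}, they lie in $\mathcal A$.
\end{proposition}

\begin{proof}
By a \emph{part} of a covariant space-time tensor $U$ we mean a tensor on the leaves obtained by inserting $\T$ in some of the slots of $U$, possibly none, and restricting the others to $T\Sigma_t$. By the first two formulas in \eqref{eq:frame},
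\begin{equation}\label{eq:parts}
\nabla(\text{a part of }U)=(\text{a part of }\D U)+\sum k*(\text{parts of }U).
\end{equation}
We prove by induction on $m$ that
\begin{equation}\label{eq:induction}
k,\ n,\ \nabla n\ \text{ and all parts of }\D^l\R,\text{ for every }l\ge0,\text{ lie in }\HH_m .
\end{equation}
For $m=0$ this follows from \textbf{A2}, Lemma \ref{le:basic} and Theorem \ref{thm:curvature}.

Assume \eqref{eq:induction} for some $m$. By \eqref{eq:Gauss} and Lemma \ref{le:Hodge}(i), $\Rm\in\HH_m$. By \eqref{eq:Codazzi} and \eqref{eq:lapse},
\[
\dv k=0,\qquad(\curl k)_{ija}=-\R_{ija0},\qquad\dv\nabla n=|k|^2n-1,\qquad\curl\nabla n=0,
\]
and all the right sides lie in $\HH_m$. So $k,\nabla n\in\HH_{m+1}$ by Lemma \ref{le:Hodge}(ii), and then also $n\in\HH_{m+1}$. Finally, \eqref{eq:parts} shows that $\nabla$ of any part of $\D^l\R$ lies in $\HH_m$, so the part itself lies in $\HH_{m+1}$. This completes the induction, and along the way we have shown $\Rm\in\HH_m$ for every $m$.
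\end{proof}

\end{document}
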